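\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\calclayout
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\homd}{\mathsf Q}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\W}{\operatorname{W}}

\title[Transfer of regularity via a fractional heat equation]{Transfer of regularity by reduction to a fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

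\begin{document}

\begin{abstract}
We give a short proof of the sharp Bouchut--H\"ormander estimate in $\L^p$, including a source term in the critical Lebesgue space. A single explicit mollification in velocity turns the kinetic transport equation into a fractional heat equation in the spatial variable. This is checked by the product rule. The gain of one third of a derivative then follows from three Euclidean facts: the Marcinkiewicz multiplier theorem, the Sobolev embedding and fractional integration on the line.
\end{abstract}

\maketitle

\section{Introduction}

Free transport converts regularity in velocity into regularity in space. Write $X:=\partial_t+v\cdot\nabla_x$ and let $f=f(t,x,v)$ solve
\begin{equation}\label{eq:kin}
	Xf=\nabla_v\cdot S_0+S_1\qquad\text{in }\R^{1+2d}.
\end{equation}
With $D_x^s:=(-\Delta_x)^{s/2}$ and $\homd:=4d+2$, the scale-invariant form of this principle is
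\begin{equation}\label{eq:intro}
	\norm{D_x^{1/3}f}_{\L^p}\lesssim\norm{\nabla_vf}_{\L^p}+\norm{S_0}_{\L^p}+\norm{S_1}_{\L^q},
	\qquad \frac1q=\frac1p+\frac1{\homd},\quad 1<q<p<\infty.
\end{equation}

A fractional gain in $\L^2$ was found by H\"ormander \cite{Hor}, who derived it from the relation $[\nabla_v,X]=\nabla_x$. His method reaches the exponent $\frac13$ on the Besov scale \cite{AAMN}. Bouchut \cite{Bou} proved \eqref{eq:intro} for $S_1=0$ by Fourier analysis. For $p=2$, Plancherel's theorem allows short proofs of estimates of this type, either along characteristics in frequency \cite{Ale} or, as Auscher recently showed, from uncertainty inequalities on the line \cite{Aus}. The latter note treats neither sources of negative order nor $p\ne2$.

Two approaches cover \eqref{eq:intro} in full. Auscher and Niebel \cite{AN}, building on their $\L^2$ theory with Imbert \cite{AIN}, estimate the Kolmogorov fundamental solution and apply Calder\'on--Zygmund theory on a space of homogeneous type. Niebel \cite{Nie} mollifies along critical kinetic trajectories and bounds the four resulting kernels. He then combines Littlewood--Paley theory with vector-valued maximal inequalities and fractional integration on the kinetic group.

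\medskip

The purpose of this note is to simplify the proof. The inequalities themselves are known, and we state them with the hypotheses and ranges of exponents of \cite{Nie}. We write down a function $g$, obtained from $D_x^{1/3}f$ by one Fourier multiplier, with two properties. The difference $D_x^{1/3}f-g$ is an operator of order zero applied to $\nabla_vf$. Moreover,
\begin{equation}\label{eq:introheat}
	(X+D_x^{2/3})g=D_x^{2/3}F+G,
\end{equation}
where $F$ is an operator of order zero applied to $(\nabla_vf,S_0)$ and $G$ depends only on $S_1$. Along characteristics, \eqref{eq:introheat} is a fractional heat equation in $(t,x)$ in which $v$ is a parameter. From this point on the problem has constant coefficients. No kernel estimates, maximal functions or analysis on the kinetic group are required.

The argument combines two earlier ideas. Mollifying in $v$ at the scale $|\varphi|^{-1/3}$, where $\varphi$ is the spatial frequency, is due to Bouchut \cite{Bou}, whose proof is the closest to ours. There, as for averaging lemmas, a damping term is added to both sides of the equation, so that the unknown reappears on the right and has to be removed again. Here the damping is produced by the commutator of $X$ with the mollifier. There is no parameter to tune and nothing to absorb, and the same equation handles $S_1$.

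To achieve this we put the mixed derivative $\nabla_x\cdot\nabla_v$ into the mollifier. This is the cross term of hypocoercivity \cite{Her,Vil}, and truncations of its symbol serve as test multipliers in $\L^2$ hypoelliptic estimates \cite{HP,Alp}. That a Gaussian mollifier with such a term creates spatial diffusion is used for entropy estimates in \cite[Section~7]{LMMNSZ}, in an argument which the authors attribute to the AI system Astra. To our knowledge, the exact identity \eqref{eq:introheat} and its use for $\L^p$ estimates are new. Unlike \cite{Nie}, we make no attempt to avoid the Fourier transform.

Section \ref{sec:moll} introduces the mollifier and derives \eqref{eq:introheat}. Section \ref{sec:besov} uses the same idea at a fixed scale to prove the Besov estimate of \cite{Nie}, endpoints included. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:sobolev} and does not depend on Section \ref{sec:besov}.

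As in \cite{Nie}, the functions $f$, $S_0$ and $S_1$ belong to the Schwartz class $\cS$. Norms are taken over $\R^{1+2d}$ unless a subscript indicates otherwise, and implicit constants depend only on $d$ and $p$. The variables dual to $(t,x,v)$ are $(\omega,\varphi,\xi)$. A hat denotes the Fourier transform in $(x,v)$, normalised so that $\widehat{\nabla_vf}=i\xi\hat f$, and $\mu(D)$ is the Fourier multiplier with symbol $\mu$.

\section{A velocity mollification with a mixed term}\label{sec:moll}

\subsection{The mollifier}
For $\varphi\neq0$ put
\[
	\lambda:=|\varphi|^{1/3},\qquad \theta:=\frac{\varphi}{|\varphi|},\qquad z:=\frac{\xi}{\lambda}.
\]
In these variables the transport operator reads
\begin{equation}\label{eq:Xhat}
	\widehat{Xf}=(\partial_t-\varphi\cdot\nabla_\xi)\hat f=(\partial_t-\lambda^2\,\theta\cdot\nabla_z)\hat f .
\end{equation}
Our mollifier is the multiplier with symbol
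\begin{equation}\label{eq:m}
	m:=\frac{1+\theta\cdot z}{1+|z|^2}.
\end{equation}

To motivate this choice, note from \eqref{eq:Xhat} that the unbounded weight $e^{\theta\cdot z}$ conjugates $X$ to $X+D_x^{2/3}$. Errors divisible by $z$ are harmless because $\nabla_vf$ is controlled, so we only keep the Taylor polynomial $1+\theta\cdot z$. The denominator provides the decay which compensates for the derivative on $S_0$.

Since $\theta\cdot\nabla_zm=(1-2m\,\theta\cdot z)/(1+|z|^2)$, we have
\begin{equation}\label{eq:algebra}
	1-m=a\cdot z,\qquad m-\theta\cdot\nabla_zm=b\cdot z,\qquad m\,\xi=\lambda c,
\end{equation}
with the bounded, $\R^d$-valued symbols
\[
	a:=\frac{z-\theta}{1+|z|^2},\qquad b:=\frac{(1+2m)\,\theta}{1+|z|^2},\qquad c:=\frac{(1+\theta\cdot z)\,z}{1+|z|^2}.
\]

\subsection{The mollified equation}

\begin{lemma}\label{lem:identity}
	Let $f,S_1\in\cS(\R^{1+2d})$ and $S_0\in\cS(\R^{1+2d};\R^d)$ satisfy \eqref{eq:kin}. Set
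	\[
		g:=D_x^{1/3}m(D)f,\qquad F:=i\,c(D)\cdot S_0-i\,b(D)\cdot\nabla_vf,\qquad G:=D_x^{1/3}m(D)S_1.
	\]
	Then $g$, $F$, $G$, $D_x^{2/3}g$ and $D_x^{2/3}F$ belong to $\L^2(\R^{1+2d})$, and
	\begin{align}
		D_x^{1/3}f     & =g-i\,a(D)\cdot\nabla_vf,\label{eq:defect} \\
		(X+D_x^{2/3})g & =D_x^{2/3}F+G.\label{eq:heat}
	\end{align}
\end{lemma}

\begin{proof}
	The five functions arise from Schwartz functions through polynomially bounded symbols, so they lie in $\L^2$. We have $\lambda z\hat f=-i\,\widehat{\nabla_vf}$. Hence \eqref{eq:defect} is the first identity in \eqref{eq:algebra} multiplied by $\lambda\hat f$. For $\varphi\ne0$, the product rule together with \eqref{eq:kin}, \eqref{eq:Xhat} and \eqref{eq:algebra} gives
	\begin{align*}
		(\partial_t-\lambda^2\theta\cdot\nabla_z+\lambda^2)(\lambda m\hat f)
		 & =\lambda m\,(i\xi\cdot\hat S_0+\hat S_1)+\lambda^3(m-\theta\cdot\nabla_zm)\hat f \\
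		 & =\lambda^2\bigl(i\,c\cdot\hat S_0-i\,b\cdot\widehat{\nabla_vf}\bigr)+\lambda m\hat S_1 .
	\end{align*}
	No derivative in $\varphi$ occurs, so by Fubini's theorem this also holds in the sense of distributions. This is \eqref{eq:heat}.
\end{proof}

\subsection{\texorpdfstring{$\L^p$}{Lp} bounds for the multipliers}
We quote three classical results.
\begin{enumerate}
	\item[\textbf{(M)}] \emph{Marcinkiewicz multiplier theorem} \cite[Corollary 6.2.5]{Gra}. Let $\mu=\mu(\zeta)$ be smooth off the coordinate hyperplanes of $\R^n$, with $\zeta^\alpha\partial^\alpha\mu$ bounded for all $\alpha\in\{0,1\}^n$. Then $\mu(D)$ is bounded on $\L^r(\R^n)$ for $1<r<\infty$.
	\item[\textbf{(S)}] \emph{Sobolev embedding} \cite[Theorem 4.12]{AF}. If $1<q<p<\infty$ and $\frac1q-\frac1p<\frac1n$, then $\W^{1,q}(\R^n)\hookrightarrow\L^p(\R^n)$.
	\item[\textbf{(F)}] \emph{Fractional integration} \cite[Chapter V, Theorem 1]{Ste}. If $1<q<p<\infty$ and $\gamma=\frac1q-\frac1p$, then convolution with $|s|^{\gamma-1}$ is bounded from $\L^q(\R)$ to $\L^p(\R)$.
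\end{enumerate}

Let $\A$ be the unital algebra generated by the bounded functions
\[
	\theta_j,\qquad \frac{z^\alpha}{1+|z|^2}\quad(|\alpha|\le2),\qquad \lambda^ne^{-\lambda^2}\quad(n\in\N),\qquad \kappa:=\frac{\lambda^2}{i\omega+\lambda^2}.
\]
It contains $m$ and the components of $a$, $b$ and $c$.

\begin{lemma}\label{lem:mult}
	Let $\mu\in\A$ and $1<r<\infty$. Then $\mu(D)$ is bounded on $\L^r(\R^{1+2d})$. If $\mu$ does not depend on $\omega$, then $\mu(D)$ is also bounded on $\L^r(\R^{2d})$.
\end{lemma}

\begin{proof}
	Let $E$ be one of the fields $\omega\partial_\omega$, $\varphi_j\partial_{\varphi_j}$, $\xi_j\partial_{\xi_j}$. All elements of $\A$ are bounded, so by \textbf{(M)} it suffices to show that $E\A\subset\A$. Now $E\lambda/\lambda$ equals $0$ or $\theta_j^2/3$. Therefore $E$ multiplies each of $\omega$, $\lambda$, $\theta_\ell=\varphi_\ell\lambda^{-3}$ and $z_\ell=\xi_\ell\lambda^{-1}$ by a polynomial in $\theta$. It follows that $\A$ contains $E\theta_\ell$ as well as
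	\begin{gather*}
		E\frac{z^\alpha}{1+|z|^2}=\frac{z^\alpha}{1+|z|^2}\sum_{\ell=1}^d\Bigl(\alpha_\ell-\frac{2z_\ell^2}{1+|z|^2}\Bigr)\frac{Ez_\ell}{z_\ell},\\
		E(\lambda^ne^{-\lambda^2})=(n\lambda^n-2\lambda^{n+2})e^{-\lambda^2}\,\frac{E\lambda}{\lambda},
		\qquad
		E\kappa=\kappa(1-\kappa)\Bigl(2\frac{E\lambda}{\lambda}-\frac{E\omega}{\omega}\Bigr).
	\end{gather*}
	The product rule extends this from the generators to all of $\A$.
\end{proof}

\section{Transfer of regularity on the Besov scale}\label{sec:besov}

A Besov estimate involves one scale at a time. The multiplier \eqref{eq:m} can then be replaced by a derivative of a Gaussian, and Young's inequality is the only tool. We write $\delta_hf(t,x,v):=f(t,x+h,v)-f(t,x,v)$.

\begin{theorem}[{\cite[Theorem 3.1]{Nie}}]\label{thm:besov}
	Let $p\in[\frac{\homd}{\homd-1},\infty]$ and $\frac1q=\frac1p+\frac1{\homd}$. If $f,S_1\in\cS(\R^{1+2d})$ and $S_0\in\cS(\R^{1+2d};\R^d)$ satisfy \eqref{eq:kin}, then
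	\[
		\sup_{h\ne0}\frac{\norm{\delta_hf}_{\L^p}}{|h|^{1/3}}\lesssim N:=\norm{\nabla_vf}_{\L^p}+\norm{S_0}_{\L^p}+\norm{S_1}_{\L^q}.
	\]
\end{theorem}

\begin{proof}
	Let $H:=e^{\Delta_x+\Delta_v}$ and $w:=(\nabla_x+\nabla_v)Hf$. We have $X\nabla_v=\nabla_vX-\nabla_x$, and $XH=H(X-2\nabla_x\cdot\nabla_v)$ by \eqref{eq:Xhat}. Therefore
	\[
		(X+1)w=H\nabla_vf+(\nabla_x+\nabla_v)H\bigl(\nabla_v\cdot S_0+S_1-2\nabla_x\cdot\nabla_vf\bigr)=:R,
	\]
	so that $w(t,x,v)=\int_0^\infty e^{-s}R(t-s,x-sv,v)\dd s$. Each term of $R$ is a convolution in $(x,v)$ of $\nabla_vf$, $S_0$ or $S_1$ with a fixed Schwartz function. As $1\le q\le p$, Young's inequality, first in $(x,v)$ and then in $t$, gives $\norm{w}_{\L^p}\lesssim N$. Next,
	\[
		\nabla_xe^{\Delta_x}f=w-H\nabla_vf+\nabla_xe^{\Delta_x}(f-e^{\Delta_v}f)
	\]
	and $\norm{f-e^{\Delta_v}f}_{\L^p}\lesssim\norm{\nabla_vf}_{\L^p}$. Thus $\norm{\nabla_xe^{\Delta_x}f}_{\L^p}\lesssim N$.

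	We apply this to $f(r^2t,r^3x,rv)$, whose sources are the corresponding dilates of $rS_0$ and $r^2S_1$. This multiplies $N$ by $r^{1-\homd/p}$, and with $s=r^6$ we obtain
	\[
		\norm{\nabla_xe^{s\Delta_x}f}_{\L^p}\lesssim s^{-1/3}N\qquad(s>0).
	\]
	Since $\nabla_xe^{s\Delta_x/2}$ has norm $\lesssim s^{-1/2}$ on $\L^p$, it follows that $\norm{\partial_se^{s\Delta_x}f}_{\L^p}\lesssim s^{-5/6}N$. Hence
	\[
		\norm{\delta_hf}_{\L^p}\le2\norm{f-e^{s\Delta_x}f}_{\L^p}+|h|\,\norm{\nabla_xe^{s\Delta_x}f}_{\L^p}\lesssim(s^{1/6}+|h|s^{-1/3})N,
	\]
	and we take $s=|h|^2$.
\end{proof}

\section{Transfer of regularity on the Sobolev scale}\label{sec:sobolev}

We come to the main result, which is \cite[Theorem 4.1]{Nie}.

\begin{theorem}\label{thm:main}
	Let $p\in(\frac{\homd}{\homd-1},\infty)$ and $\frac1q=\frac1p+\frac1{\homd}$. There is a constant $C=C(d,p)$ such that all $f,S_1\in\cS(\R^{1+2d})$ and $S_0\in\cS(\R^{1+2d};\R^d)$ with
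	\[
		(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot S_0+S_1
	\]
	satisfy
	\begin{equation}\label{eq:main}
		\norm{D_x^{1/3}f}_{\L^p}\le C\bigl(\norm{\nabla_vf}_{\L^p}+\norm{S_0}_{\L^p}+\norm{S_1}_{\L^q}\bigr).
	\end{equation}
\end{theorem}

\begin{remark}
	The hypoelliptic part of the proof is Lemma \ref{lem:identity}. What follows is the standard treatment of a heat equation: maximal regularity for $F$, and for $G$ an $\L^q$--$\L^p$ bound on the semigroup followed by fractional integration in time.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Note that $1<q<p<\infty$. Let $g$, $F$ and $G$ be as in Lemma \ref{lem:identity}. By \eqref{eq:defect} and Lemma \ref{lem:mult},
	\[
		\norm{D_x^{1/3}f-g}_{\L^p}+\norm{F}_{\L^p}\lesssim\norm{\nabla_vf}_{\L^p}+\norm{S_0}_{\L^p}.
	\]
	It remains to show that $\norm{g}_{\L^p}\lesssim\norm{F}_{\L^p}+\norm{S_1}_{\L^q}$.

	\smallskip\noindent
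	\textbf{Step 1: solving the heat equation.}
	The change of variables $[\Gamma g](t,x,v):=g(t,x+tv,v)$ preserves all $\L^r_{x,v}$ norms at each time, commutes with Fourier multipliers in $x$, and satisfies $\partial_t\Gamma=\Gamma X$. Thus \eqref{eq:heat} becomes
	\[
		(\partial_t+D_x^{2/3})\Gamma g=D_x^{2/3}\Gamma F+\Gamma G.
	\]
	Since $(i\omega+\lambda^2)\kappa=\lambda^2$, the function $u:=\Gamma g-\kappa(D)\Gamma F$ solves $(\partial_t+D_x^{2/3})u=\Gamma G$. Here $u$, $D_x^{2/3}u$ and $\Gamma G$ lie in $\L^2$. Hence $u\in\H^1(\R;\L^2_{x,v})$, and in particular $u(t)\to0$ in $\L^2_{x,v}$ as $t\to-\infty$. Duhamel's formula gives
	\begin{equation}\label{eq:duhamel}
		u(t)=\int_0^\infty e^{-sD_x^{2/3}}[\Gamma G](t-s)\dd s .
	\end{equation}

	\smallskip\noindent
	\textbf{Step 2: an $\L^q$--$\L^p$ bound at fixed time.}
	Let $k(\varphi,\xi):=\lambda e^{-\lambda^2}m$. The symbols
	\[
		k,\qquad \varphi_jk=\lambda^4e^{-\lambda^2}\theta_jm,\qquad \xi_jk=\lambda^2e^{-\lambda^2}c_j
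	\]
	belong to $\A$. By Lemma \ref{lem:mult}, $k(D)$ is bounded from $\L^q(\R^{2d})$ to $\W^{1,q}(\R^{2d})$, which embeds into $\L^p(\R^{2d})$ by \textbf{(S)} because $\frac1{\homd}<\frac1{2d}$. The operator $e^{-sD_x^{2/3}}D_x^{1/3}m(D)$ has the symbol
	\[
		\lambda e^{-s\lambda^2}m=s^{-1/2}\,k(s^{3/2}\varphi,s^{1/2}\xi),
	\]
	and the dilation on the right has determinant $s^{2d}$. Consequently, for all $s>0$ and $t\in\R$,
	\begin{equation}\label{eq:smoothing}
		\norm{e^{-sD_x^{2/3}}G(t)}_{\L^p_{x,v}}\lesssim s^{-\frac12-2d(\frac1q-\frac1p)}\norm{S_1(t)}_{\L^q_{x,v}}=s^{\frac1{\homd}-1}\norm{S_1(t)}_{\L^q_{x,v}}.
	\end{equation}

	\smallskip\noindent
	\textbf{Step 3: integration in time.}
	By \eqref{eq:duhamel}, \eqref{eq:smoothing} and the properties of $\Gamma$,
	\[
		\norm{u(t)}_{\L^p_{x,v}}\lesssim\int_0^\infty s^{\frac1{\homd}-1}\norm{S_1(t-s)}_{\L^q_{x,v}}\dd s.
	\]
	So $\norm{u}_{\L^p}\lesssim\norm{S_1}_{\L^q}$ by \textbf{(F)}. As $\kappa\in\A$, Lemma \ref{lem:mult} now yields
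	\[
		\norm{g}_{\L^p}=\norm{\Gamma g}_{\L^p}\le\norm{\kappa(D)\Gamma F}_{\L^p}+\norm{u}_{\L^p}\lesssim\norm{F}_{\L^p}+\norm{S_1}_{\L^q}.\qedhere
	\]
\end{proof}

The multiplicative form follows by the scaling argument of \cite[Corollary 4.3]{Nie}, which we include for completeness.

\begin{coro}
	In the setting of Theorem \ref{thm:main}, and with $\beta:=\frac{4d+2}{9d+3}$,
	\[
		\norm{D_x^{1/3}f}_{\L^p}\lesssim\norm{\nabla_vf}_{\L^p}^{2/3}\norm{S_0}_{\L^p}^{1/3}+\norm{\nabla_vf}_{\L^p}^{1-\beta}\norm{S_1}_{\L^q}^{\beta}.
	\]
\end{coro}

\begin{proof}
	Let $B>\norm{\nabla_vf}_{\L^p}$, $B_0>\norm{S_0}_{\L^p}$ and $B_1>\norm{S_1}_{\L^q}$. For $r>0$ we apply \eqref{eq:main} to $f(rt,rx,v)$, whose sources are $rS_0(rt,rx,v)$ and $rS_1(rt,rx,v)$. Since $1-\frac{d+1}{\homd}=\frac1{3\beta}$, this gives
	\[
		\norm{D_x^{1/3}f}_{\L^p}\lesssim r^{-1/3}\bigl(B+rB_0+r^{1/(3\beta)}B_1\bigr).
	\]
	For $r=\min\{B/B_0,(B/B_1)^{3\beta}\}$ the right-hand side is at most $3\max\{B^{2/3}B_0^{1/3},B^{1-\beta}B_1^\beta\}$. Now let $B$, $B_0$ and $B_1$ decrease to the three norms.
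\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier. \emph{Sobolev spaces}. Second edition, Academic Press, 2003.

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C. Mourrat and M.~Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE} 17 (2024), 1953--2010.

\bibitem{Ale} R.~Alexandre. Fractional order kinetic equations and hypoellipticity. \emph{Anal. Appl.} 10 (2012), 237--247.

\bibitem{Alp} P.~Alphonse. Hypoelliptic estimates for linear transport operators. arXiv:2007.07581, 2020.

\bibitem{Aus} P.~Auscher. Kinetic transfer of regularity in any dimension from uncertainty inequalities on the real line. arXiv:2611.30703, 2026.

\bibitem{AIN} P.~Auscher, C.~Imbert and L.~Niebel. Weak solutions to Kolmogorov--Fokker--Planck equations: regularity, existence and uniqueness. arXiv:2403.17464, 2024.

\bibitem{AN} P.~Auscher and L.~Niebel. Kinetic Sobolev spaces. arXiv:2603.17491, 2026.

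\bibitem{Bou} F.~Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{Gra} L.~Grafakos. \emph{Classical Fourier analysis}. Third edition, Springer, 2014.

\bibitem{Her} F.~H\'erau. Short and long time behavior of the Fokker--Planck equation in a confining potential and applications. \emph{J. Funct. Anal.} 244 (2007), 95--118.

\bibitem{HP} F.~H\'erau and K.~Pravda-Starov. Anisotropic hypoelliptic estimates for Landau-type operators. \emph{J. Math. Pures Appl.} 95 (2011), 513--552.

\bibitem{Hor} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{LMMNSZ} A.~Loher, C.~Mooney, C.~Mouhot, L.~Niebel, L.~Silvestre and Y.~Zhu. An Aleksandrov estimate for kinetic equations with rough coefficients. arXiv:2610.13921, 2026.

\bibitem{Nie} L.~Niebel. Transfer of regularity by kinetic mollification along critical trajectories. arXiv:2605.13582, 2026.

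\bibitem{Ste} E.~M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

\bibitem{Vil} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
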